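\documentclass[journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb,bm}
\newcommand{\bx}{\bm{x}}\newcommand{\by}{\bm{y}}\newcommand{\bz}{\bm{z}}
\newcommand{\ba}{\bm{a}}\newcommand{\bb}{\bm{b}}\newcommand{\br}{\bm{r}}
\newcommand{\bs}{\bm{s}}\newcommand{\bp}{\bm{p}}\newcommand{\bq}{\bm{q}}
\newcommand{\bu}{\bm{u}}\newcommand{\bbe}{\bm{\beta}}
\newcommand{\bA}{\bm{A}}\newcommand{\bB}{\bm{B}}\newcommand{\bC}{\bm{C}}
\newcommand{\bE}{\bm{E}}\newcommand{\bI}{\bm{I}}\newcommand{\bM}{\bm{M}}
\newcommand{\bQ}{\bm{Q}}\newcommand{\bS}{\bm{S}}\newcommand{\bT}{\bm{T}}
\newcommand{\bU}{\bm{U}}\newcommand{\bV}{\bm{V}}\newcommand{\bW}{\bm{W}}
\newcommand{\bY}{\bm{Y}}\newcommand{\bZ}{\bm{Z}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\hh}{\mathrm{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Diag}{Diag}
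\DeclareMathOperator{\eig}{eig}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Tightest Concave Transforms for Mixed Max-and-Min Fractional Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mixed max-and-min fractional programming (FP) seeks to raise some ratios while lowering others. The unified quadratic transform of Chen, Zhao, and Shen reduces it to a sequence of convex problems when the objective is a sum of concave functions of the ratios. We determine all concave transforms that cannot be tightened: they are lower envelopes of Dinkelbach functions. Three further results follow. First, such transforms exist without concavity or separability of the objective, and for one ratio on a compact range we give a necessary and sufficient condition. Second, although no single transform is tighter than all others, the unified quadratic transform has a unique best improvement. For sum-of-ratios minimization, this improvement halves the leading-order approximation error, needs two second-order cones per ratio, and lowers the local linear convergence factor at a nondegenerate interior optimum from $\rho$ to $\rho/(2-\rho)$. Third, the construction extends to functions of the eigenvalues of matrix ratios. There it dominates the existing matrix surrogate, cannot be tightened, and gives convex subproblems under the concave-convex condition alone.
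\end{abstract}

\begin{IEEEkeywords}
Mixed max-and-min fractional programming (FP); quadratic transform; concave minorant; minorization-maximization (MM); matrix FP.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{M}{any} network design problems reward some ratios and penalize others, such as the signal-to-interference-plus-noise ratios (SINRs) of an intended receiver and of an eavesdropper. We write them as the \emph{mixed max-and-min fractional programming (FP)} problem
\begin{equation}
\label{prob}
\underset{\bx\in\cX}{\text{maximize}}\quad f_o(\bx)=F\left(\frac{A_1(\bx)}{B_1(\bx)},\ldots,\frac{A_N(\bx)}{B_N(\bx)}\right),
\end{equation}
where $\cX$ is convex, $A_n\ge0$, and $B_n>0$. The function $F$ is nondecreasing in its first $N_0$ arguments, the \emph{max-ratios}, and nonincreasing in the others, the \emph{min-ratios}. Put $\sigma_n=1$ for $n\le N_0$ and $\sigma_n=-1$ otherwise. We assume the \emph{concave-convex condition}: each $\sigma_nA_n$ is concave and each $\sigma_nB_n$ is convex.

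Dinkelbach's method \cite{dinkelbach} solves the single-ratio case through the functions $A-sB$. The quadratic transform of Shen and Yu \cite{shenyu1} handles several max-ratios. Chen, Zhao, and Shen \cite{czs} added min-ratios. Their unified quadratic transform applies when $F$ is a sum of concave functions of one ratio each, and it has a matrix version. A different bound for min-ratios comes from the arithmetic-geometric mean (AM-GM) inequality \cite{zhao}. Convergence rates are studied in \cite{accel}, and singular matrix denominators in \cite{schur}.

These transforms are minorization-maximization (MM) methods, so their progress depends on how tight the surrogate is. Recent work on tightness concerns the rate function $\log(1+A/B)$. Jiao \emph{et al.} \cite{jiao1,jiao2} improve on the Lagrangian dual transform of \cite{shenyu2}. Khan \cite{khan} finds the tightest surrogate among those that are affine in the denominator, and Shen \cite{shenlegendre} extends it to the log-determinant. These results concern one outer function and one form of surrogate, and they do not cover min-ratios. We ask which surrogates are tightest among \emph{all} concave ones, for a general $F$.

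Two ideas from outside FP enter our answer. Maximal concave minorants are known to exist in great generality \cite{gorokhovik}, and we certify maximality by tangent planes at contact points, as is done for maximal quadratic-free sets \cite{munoz,munoz2}. The epigraph of a plain ratio is a quadratic set, so that special case is close to \cite{munoz,munoz2}. Our matrix construction optimizes a scalar quantity over orthonormal bases, as in the definition of measured quantum divergences \cite{berta}.

The paper makes the following contributions.
\begin{itemize}
\item \emph{Envelope Transform:} We describe all transforms for \eqref{prob} that cannot be tightened (Theorem~\ref{thm:main}). They exist for nonconcave and nonseparable $F$ (Theorem~\ref{thm:exist}), and in general none of them is greatest (Proposition~\ref{prop:nogreatest}).
\item \emph{Best Improvement:} One of them is the greatest concave minorant above the unified quadratic transform. We compute its gain in accuracy (Theorem~\ref{thm:compare}) and in local convergence rate (Proposition~\ref{prop:rate}).
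\item \emph{Matrix Extension:} The transform lifts to matrix ratios, keeps its maximality, and has convex subproblems (Theorem~\ref{thm:matrix}). Trace minimization has an exact semidefinite form (Proposition~\ref{prop:sdp}).
\end{itemize}

Section~\ref{sec:FP} develops the scalar theory. Section~\ref{sec:MM} treats convergence and matrix ratios, Section~\ref{sec:app} works out three special cases, and Section~\ref{sec:conclusion} concludes.

Products and quotients of vectors are taken entrywise. We write $\diag(\bM)$ for the vector of diagonal entries of $\bM$, $\eig(\bM)$ for its vector of eigenvalues, and $\Diag(\bs)$ for the diagonal matrix with diagonal $\bs$. The symbol $\succeq$ denotes the Loewner order.

\section{Fractional Programming}
\label{sec:FP}

\subsection{Minorants and Transforms}

Let $\br(\bx)$ be the vector of ratios in \eqref{prob}, and let $\bz(\bx)=(A_1,\ldots,A_N,B_1,\ldots,B_N)(\bx)$. The domain $\cR$ of $F$ is a product of nondegenerate intervals in $[0,\infty)$ that contains every $\br(\bx)$. We assume that each $\bs\in\cR$ has a vector $\bp(\bs)$ with $\sigma_np_n(\bs)\ge0$ and
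\begin{equation}
\label{super}
F(\br)\le F(\bs)+\bp(\bs)^\top(\br-\bs)+o(\|\br-\bs\|).
\end{equation}
For differentiable $F$ we take the gradient. For concave $F$ we take a supergradient, which exists at every interior point.

Define the convex set $\cD=\{(\ba,\bb):\bb>\bm0,\ \ba/\bb\in\cR\}$ and the function $\phi(\ba,\bb)=F(\ba/\bb)$. A \emph{minorant} is a concave function $g:\cD\to[-\infty,\infty)$ with $g\le\phi$. It \emph{touches} at a point if it equals $\phi$ there, and it is \emph{undominated} if no other minorant lies above it. Write $\by\cdot(\ba,\bb)=(\by\ba,\by\bb)$. A minorant is a \emph{transform} if
\begin{equation}
\label{transform}
\phi(\bz)=\max_{\by>\bm0}\,g(\by\cdot\bz)\quad\text{for all }\bz\in\cD.
\end{equation}
Equivalently, for every $\br\in\cR$ it touches at some point with $\ba/\bb=\br$. In this language, the main theorem of \cite{czs} reads as follows; the auxiliary variables there are the square roots of ours.

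\begin{proposition}[Unified Quadratic Transform \cite{czs}]
Let $\cR$ be open and $F(\br)=\sum_nf_n(r_n)$ with each $f_n$ concave. Then $g_Q(\ba,\bb)=F(\bq)$ is a transform, where
\begin{equation}
\label{q}
q_n=\begin{cases}2\sqrt{a_n}-b_n,&n\le N_0,\\ 1/(2\sqrt{b_n}-a_n),&n>N_0,\end{cases}
\end{equation}
and $g_Q=-\infty$ when $\bq$ is undefined or outside $\cR$.
\end{proposition}

\begin{remark}
\label{rem:scope}
A minorant depends on $\bx$ only through the numerators and denominators. Its concavity is necessary in this model, because $\bx=(\ba,\bb)$ is itself an instance of \eqref{prob}. Our optimality statements refer to this model. Further structure, such as known bounds on $B_n$ or an affine $\sqrt{A_n}$, may permit tighter surrogates.
\end{remark}

\subsection{Envelope Transform}

A \emph{profile} is a map $\bbe$ from $\cR$ to vectors with positive entries. It selects the points $\bz_{\br}=(\br\bbe(\br),\bbe(\br))$ at which the surrogate is to touch. The tangent plane at $\bz_{\bs}$ is a weighted sum of Dinkelbach functions:
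\begin{equation}
\label{ell}
\ell_{\bs}(\ba,\bb)=F(\bs)+\sum_{n=1}^N\frac{p_n(\bs)}{\beta_n(\bs)}\,(a_n-s_nb_n).
\end{equation}
We define the \emph{envelope}
\begin{equation}
\label{G}
G_{\bbe}(\ba,\bb)=\inf_{\bs\in\cR}\ell_{\bs}(\ba,\bb).
\end{equation}
The profile is \emph{admissible} if $\ell_{\bs}(\bz_{\br})\ge F(\br)$ for all $\br,\bs\in\cR$, that is,
\begin{equation}
\label{adm}
F(\bs)-F(\br)\ge\sum_{n=1}^Np_n(\bs)\frac{\beta_n(\br)}{\beta_n(\bs)}(s_n-r_n).
\end{equation}
It is \emph{strictly admissible} if \eqref{adm} is strict for $\br\ne\bs$.

\begin{lemma}
\label{lem:tangent}
A minorant $g$ that touches at $\bz_{\bs}$ satisfies $g\le\ell_{\bs}$.
\end{lemma}
\begin{IEEEproof}
Fix $\bz=(\ba,\bb)\in\cD$ and let $\bz_t=(1-t)\bz_{\bs}+t\bz$. The $n$th ratio at $\bz_t$ is $s_n+t(a_n-s_nb_n)/\beta_n(\bs)+O(t^2)$. By concavity and \eqref{super},
\begin{align*}
(1-t)F(\bs)+tg(\bz)&\le\phi(\bz_t)\\
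&\le(1-t)F(\bs)+t\ell_{\bs}(\bz)+o(t).
\end{align*}
Cancel, divide by $t$, and let $t\downarrow0$.
\end{IEEEproof}

\begin{theorem}[Envelope Transform]
\label{thm:main}
The undominated transforms are exactly the envelopes $G_{\bbe}$ with $\bbe$ admissible. More precisely:
\begin{enumerate}
\item[(a)] If $\bbe$ is admissible, then \eqref{prob} is equivalent to
\begin{equation}
\label{newprob}
\underset{\bx\in\cX,\ \by>\bm0}{\text{maximize}}\quad G_{\bbe}\big(\by\cdot\bz(\bx)\big).
\end{equation}
The new objective is concave in $\bx$ for fixed $\by$. For fixed $\bx$, its maximum is $f_o(\bx)$ and is attained at
\begin{equation}
\label{yupdate}
y_n=\beta_n(\br(\bx))/B_n(\bx).
\end{equation}
\item[(b)] If $\bbe$ is admissible, then $G_{\bbe}$ is the greatest minorant that touches at every $\bz_{\br}$.
\item[(c)] Every transform lies below $G_{\bbe}$ for some admissible $\bbe$.
\end{enumerate}
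\end{theorem}
\begin{IEEEproof}
(a) The envelope is an infimum of affine functions, so it is concave. Taking $\bs=\ba/\bb$ in \eqref{G} gives $G_{\bbe}\le\phi$. Admissibility gives $G_{\bbe}(\bz_{\br})\ge F(\br)$, so $G_{\bbe}$ touches at every $\bz_{\br}$. Scaling by $\by$ does not change $\phi$, and \eqref{yupdate} maps $\bz(\bx)$ to $\bz_{\br(\bx)}$. This proves the equivalence. Each $p_n(\bs)(A_n(\bx)-s_nB_n(\bx))$ is concave because $\sigma_np_n(\bs)\ge0$ and $s_n\ge0$. Hence the objective in \eqref{newprob} is an infimum of concave functions of $\bx$.

(b) By Lemma~\ref{lem:tangent}, such a minorant lies below every $\ell_{\bs}$. A minorant above $G_{\bbe}$ touches at every $\bz_{\br}$, so $G_{\bbe}$ is undominated.

(c) Given a transform $g$, choose $\bbe(\br)$ for each $\br$ so that $g$ touches at $\bz_{\br}$. Lemma~\ref{lem:tangent} gives $g\le\ell_{\bs}$ for every $\bs$. Thus $g\le G_{\bbe}$, and evaluating at $\bz_{\br}$ gives \eqref{adm}.
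\end{IEEEproof}

If $F$ is separable and each $\beta_n$ depends only on $r_n$, then \eqref{G} splits into $N$ one-dimensional minimizations.

\subsection{Best Improvement of the Unified Quadratic Transform}

The function $g_Q$ touches along the \emph{quadratic profile}
\begin{equation}
\label{quadprofile}
\beta_n(\br)=r_n\ \ (n\le N_0),\qquad\beta_n(\br)=r_n^{-2}\ \ (n>N_0).
\end{equation}
To compare it with the corresponding envelope, we first compute the error of an envelope for one ratio. In that case we write $f$ for $F$ and put $\lambda=f'/\beta$.

\begin{lemma}
\label{lem:gap}
Let $N=1$ and let $\cR$ be open. Suppose that $f\in C^3$, $\beta\in C^2$, $\sigma f'>0$, $\sigma\beta'>0$, and $\lambda'\le0$. Put $\xi=1-b/\beta(a/b)$. Then $G_\beta$ is $C^2$ near $\bz_r$, and as $(a,b)\to\bz_r$,
\begin{equation}
\label{gap}
\phi-G_\beta=\frac{f'(r)^2}{2c(r)}\,\xi^2\,(1+o(1)),\qquad c=\frac{2f'\beta'}{\beta}-f''.
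\end{equation}
\end{lemma}
\begin{IEEEproof}
We have
\[
\partial_s\ell_s(a,b)=\lambda(s)(\beta(s)-b)+\lambda'(s)(a-sb).
\]
This is positive when $s$ exceeds both $a/b$ and $\beta^{-1}(b)$, and negative when $s$ is below both. The infimum is therefore attained between these two numbers, which both tend to $r$. At $s=r$ and $(a,b)=\bz_r$, the second derivative is $\lambda\beta'-\lambda'\beta=c>0$. So near $\bz_r$ the minimizer $s$ is unique and $C^1$ in $(a,b)$, and $\nabla G_\beta=(\lambda(s),-s\lambda(s))$ is $C^1$. At $s=a/b$ we have $\ell_s=\phi$ and $\partial_s\ell_s=f'(a/b)\xi$. Taylor's formula in $s$ now gives \eqref{gap}.
\end{IEEEproof}

\begin{theorem}[Best Improvement]
\label{thm:compare}
Let $\cR$ be open, let $F$ be concave but not necessarily separable, and let $\bbe$ be the quadratic profile.
\begin{enumerate}
\item[(a)] The profile is admissible, and $G_{\bbe}$ is the greatest minorant that lies above $g_Q=F(\bq)$.
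\item[(b)] Let $N=1$, $f\in C^3$, $f'\ne0$, and $\eta=r|f''(r)/f'(r)|$. As $(a,b)\to\bz_r$ with $\xi\ne0$,
\begin{equation}
\label{theta}
\frac{\phi-G_\beta}{\phi-g_Q}\to\theta=\begin{cases}2/(2+\eta)&\text{for a max-ratio},\\2/(4+\eta)&\text{for a min-ratio}.\end{cases}
\end{equation}
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
(a) For a max-ratio, $2\sqrt a\le s+a/s$ gives $q\le s+(a-sb)/s$. For a min-ratio with $q>0$, we use $q\ge2s-s^2/q$ and $2\sqrt b\le1/s+sb$ to get $q\ge s+s^2(a-sb)$. In both cases,
\begin{equation}
\label{key}
\sigma_n(q_n-s_n)\le\sigma_n(a_n-s_nb_n)/\beta_n(\bs).
\end{equation}
Hence $F(\bq)\le F(\bs)+\bp(\bs)^\top(\bq-\bs)\le\ell_{\bs}(\ba,\bb)$, and so $g_Q\le G_{\bbe}$. At $\bz_{\br}$ we have $\bq=\br$, which proves admissibility. Any minorant above $g_Q$ touches at every $\bz_{\br}$, so Theorem~\ref{thm:main}(b) applies to it.

(b) Here $\lambda(s)$ is $f'(s)/s$ or $s^2f'(s)$, and both are nonincreasing. Lemma~\ref{lem:gap} applies with $c=(2+\eta)|f'|/r$ or $c=(4+\eta)|f'|/r$, respectively. Put $w=(1-\sqrt{1-\xi})^2$. Substitution in \eqref{q} gives $q=(a/b)(1-w)$ for a max-ratio and $q=(a/b)/(1-w)$ for a min-ratio. In both cases $\phi-g_Q=\frac14r|f'(r)|\xi^2(1+o(1))$. Dividing \eqref{gap} by this gives \eqref{theta}.
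\end{IEEEproof}

For separable $F$, part (b) applies to each term. The improvement is thus strict for every min-ratio, and for every max-ratio with $f''\ne0$. Part (a) uses only the supergradient inequality, so $g_Q\le G_{\bbe}$ remains true if $F$ is extended concavely to negative $q_n$.

\subsection{Existence of Admissible Profiles}

By Theorem~\ref{thm:main}, a transform exists if and only if an admissible profile exists. For one ratio and $r<s$, define
\[
\delta(r,s)=\left|\log\frac{|f(s)-f(r)|}{(s-r)\sqrt{f'(r)f'(s)}}\right|.
\]
This quantity vanishes when $f$ is linear fractional.

\begin{theorem}[Existence]
\label{thm:exist}
\begin{enumerate}
\item[(a)] Let $N=1$, $f\in C^1$, and $\sigma f'>0$. Put $\nu=\sigma(\log\beta-\frac12\log|f'|)$. Then $\beta$ is admissible if and only if
\begin{equation}
\label{criterion}
\nu(s)-\nu(r)\ge\delta(r,s)\quad\text{for all }r<s.
\end{equation}
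If $\cR$ is compact, a transform exists if and only if the sums $\sum_i\delta(t_{i-1},t_i)$ are bounded over all partitions $t_0<\cdots<t_k$ of $\cR$. On any interval, a transform exists if $\log|f'|$ has locally bounded variation, and in particular if $f\in C^2$.
\item[(b)] If $F$ is concave, then $\bbe$ is admissible whenever each $\sigma_n\beta_n$ is a nondecreasing function of $r_n$ alone.
\item[(c)] Let $\cR$ be compact, and let $F$ have a Lipschitz gradient with no vanishing entry. Then $\beta_n=e^{\sigma_n\kappa r_n}$ is strictly admissible for all large $\kappa$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
(a) Let $r<s$ and $m=|f(s)-f(r)|/(s-r)$. Condition \eqref{adm} for the pairs $(r,s)$ and $(s,r)$ says that
\[
\sigma\log\frac{\beta(s)}{\beta(r)}\ge\max\left\{\sigma\log\frac{|f'(s)|}{m},\ \sigma\log\frac{m}{|f'(r)|}\right\}.
\]
The identity $\max\{x,y\}=\frac12(x+y)+\frac12|x-y|$ turns this into \eqref{criterion}. On a compact interval, \eqref{criterion} bounds the partition sums by telescoping. Conversely, if they are bounded, let $\nu(s)$ be their supremum over partitions of $[\min\cR,s]$. This $\nu$ satisfies \eqref{criterion}.

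By the mean value theorem, $m=|f'(t)|$ for some $t\in(r,s)$. So $\delta(r,s)$ is at most half the variation of $\log|f'|$ on $[r,s]$. When that variation is locally finite, we may take $\nu$ to be half the variation function.

(b) Concavity gives $F(\bs)-F(\br)\ge\bp(\bs)^\top(\bs-\br)$. Moreover, each term $p_n(\bs)(s_n-r_n)(1-\beta_n(\br)/\beta_n(\bs))$ is nonnegative.

(c) Let $t_n=\sigma_n(s_n-r_n)$ and $\tau=\max_n|t_n|>0$. Let $m_n$ be the mean of $\sigma_n\partial_nF$ on the segment from $\br$ to $\bs$, and write $\sigma_n\partial_nF(\bs)=m_ne^{\epsilon_n}$. By hypothesis, $m_n$ lies between two positive constants, and $|\epsilon_n|\le C\tau$ for a constant $C$. The left side of \eqref{adm} minus its right side equals
\[
\sum_{n=1}^Nm_nt_n\big(1-e^{\epsilon_n-\kappa t_n}\big).
\]
Let $\kappa\ge C+1$. A term with $|t_n|=\tau$ is at least $m_n\tau(1-e^{-\tau})\ge C_1\tau^2$. A term can be negative only if $\kappa|t_n|<C\tau$. In that case $|\epsilon_n-\kappa t_n|\le2C\tau$, so the term is at least $-C_2\tau^2/\kappa$. Since $\tau$ is bounded, the constants $C_1,C_2>0$ do not depend on $\br$, $\bs$, or $\kappa$. The sum is positive once $\kappa>NC_2/C_1$.
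\end{IEEEproof}

Part (a) extends termwise to separable $F$. Some condition on the derivative is unavoidable: if $\bp(\bs)=\bm0$, then \eqref{adm} forces $\bs$ to be a global maximizer of $F$.

One might hope for a single surrogate that is tighter than all others at a given point. There is none, so a family such as the one in Theorem~\ref{thm:main} is needed.

\begin{proposition}
\label{prop:nogreatest}
Let $N=1$, $f\in C^2$, $\sigma f'>0$, and $(\hat a,\hat b)\in\cD$. No minorant lies above all transforms that touch at $(\hat a,\hat b)$.
\end{proposition}
\begin{IEEEproof}
Let $\hat r=\hat a/\hat b$. The proof of Theorem~\ref{thm:exist}(a) gives a continuous admissible $\beta$, which we scale so that $\beta(\hat r)=\hat b$. By \eqref{criterion}, $\tilde\beta(r)=\beta(r)e^{\sigma(r-\hat r)}$ is also admissible. A minorant above both envelopes touches along both profiles. Lemma~\ref{lem:tangent} then gives
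\[
f(s)-f(r)\ge f'(s)\frac{\tilde\beta(r)}{\beta(s)}(s-r)\quad\text{for all }r,s.
\]
Fix an interior $r\ne\hat r$ and let $s\to r$ from each side. This yields $\tilde\beta(r)=\beta(r)$, a contradiction.
\end{IEEEproof}

\section{Connection to Minorization-Maximization}
\label{sec:MM}

\subsection{Convergence of the Alternating Optimization}

Given $\bx^t$, compute $\by^t$ by \eqref{yupdate}, and let $\bx^{t+1}$ maximize the concave function $G_{\bbe}(\by^t\cdot\bz(\bx))$ over $\cX$. This is an MM method, and the next proof follows the usual argument \cite{razaviyayn}.

\begin{proposition}[Convergence]
\label{prop:conv}
Let $\cX$ be compact, and let $F$, $A_n$, and $B_n$ be $C^1$. Assume that either (i) $F$ is concave, $\cR$ is open, and $\bbe$ is the quadratic profile, or (ii) $\cR$ is compact and $\bbe$ is continuous and strictly admissible. Then $f_o(\bx^t)$ is nondecreasing, and every limit point of $(\bx^t)$ is a stationary point of \eqref{prob}.
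\end{proposition}
\begin{IEEEproof}
We first show that $G_{\bbe}$ is differentiable at each $\bz_{\br}$, with the same gradient as $\phi$. In case (i), it lies between $g_Q$ and $\phi$, which are differentiable and equal there. In case (ii), $\bs=\br$ is the unique minimizer in \eqref{G}, and Danskin's theorem \cite{bertsekas} applies.

For every $\bx\in\cX$,
\[
G_{\bbe}(\by^t\cdot\bz(\bx))\le G_{\bbe}(\by^t\cdot\bz(\bx^{t+1}))\le f_o(\bx^{t+1}).
\]
Taking $\bx=\bx^t$ proves monotonicity. Suppose that $(\bx^t,\by^t)\to(\bar\bx,\bar\by)$ along a subsequence. Then $f_o(\bx^{t+1})\le f_o(\bar\bx)$ for all $t$. The concave function $G_{\bbe}$ is finite, and hence continuous, near $\bar\by\cdot\bz(\bar\bx)$. Passing to the limit shows that $\bar\bx$ is a local maximizer of $G_{\bbe}(\bar\by\cdot\bz(\bx))$ on $\cX$. The gradient of this function at $\bar\bx$ is $\nabla f_o(\bar\bx)$.
\end{IEEEproof}

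The tighter surrogate also gives a better local rate.

\begin{proposition}[Local Rate]
\label{prop:rate}
Let $F=\sum_nf_n$ with each $f_n$ as in Theorem~\ref{thm:compare}(b), and let $A_n,B_n\in C^2$. Let $\bx^\star$ be an interior point of $\cX$ with $\nabla f_o(\bx^\star)=\bm0$ and $\nabla^2f_o(\bx^\star)\prec\bm0$. Let $\rho_Q$ and $\rho_G$ be the spectral radii of the Jacobians at $\bx^\star$ of the iterations based on $g_Q$ and on $G_{\bbe}$ with the quadratic profile. Let $\theta_n$ be the value of \eqref{theta} at $r_n(\bx^\star)$, and let $\theta=\max_n\theta_n$. Then
\begin{equation}
\label{rate}
\rho_G\le\frac{\theta\rho_Q}{1-(1-\theta)\rho_Q},
\end{equation}
with equality when all the $\theta_n$ are equal.
\end{proposition}
\begin{IEEEproof}
Write either surrogate as $g(\bx|\hat\bx)$, where $\hat\bx$ is the current iterate. Let $\bM=-\nabla^2f_o(\bx^\star)$, and let $\bE\succeq\bm0$ be the Hessian of $f_o-g(\cdot|\bx^\star)$ at $\bx^\star$. Differentiating the identity $\nabla_{\bx}g(\bx|\hat\bx)|_{\hat\bx=\bx}=\nabla f_o(\bx)$ shows that the mixed second derivative of $g$ at $(\bx^\star,\bx^\star)$ is $\bE$. By the implicit function theorem, the iteration has Jacobian $(\bM+\bE)^{-1}\bE$. Its spectral radius is $e/(1+e)$, where $e$ is the largest eigenvalue of $\bM^{-1}\bE$.

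For $g_Q$ we have $\bE=\sum_n\bE_n$, with one term $\bE_n\succeq\bm0$ per ratio. By Theorem~\ref{thm:compare}(b), the matrix for $G_{\bbe}$ is $\sum_n\theta_n\bE_n$. So $e$ is multiplied by at most $\theta$, and by exactly $\theta$ when the $\theta_n$ are equal. This gives \eqref{rate}.
\end{IEEEproof}

\subsection{Matrix Extension}

Now let $\bA_n(\bx)\succeq\bm0$ and $\bB_n(\bx)\succ\bm0$ be Hermitian $d_n\times d_n$ matrices, with $\sigma_n\bA_n$ concave and $\sigma_n\bB_n$ convex in the Loewner order. Stack them into block-diagonal matrices $\bA$ and $\bB$. All matrices and permutations in this subsection have this block structure.

Let $F$ be as in Section~\ref{sec:FP}, with $\sum_nd_n$ arguments. Assume that it is invariant under permutations within blocks, and that the arguments in a block share one sign and one interval. Define
\[
\Phi(\bA,\bB)=F\big(\eig(\bB^{-1}\bA)\big)
\]
on the convex set of pairs with $\eig(\bB^{-1}\bA)\in\cR$. The problem is to maximize $\Phi(\bA(\bx),\bB(\bx))$. This covers the objective $\sum_nf_n(\sqrt{\bA_n}^{\,\hh}\bB_n^{-1}\sqrt{\bA_n})$ of \cite{czs}, with $d_n\times d_n$ square roots, whenever each $f_n$ depends only on eigenvalues. That is the case in which the objective does not depend on the choice of square root.

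We use profiles of the form $\beta_i(\br)=\beta^{(n)}(r_i)$ for $i$ in block $n$, such as \eqref{quadprofile} or the profile in Theorem~\ref{thm:exist}(c). For unitary $\bU$, put
\[
\Delta_{\bU}(\bA,\bB)=\big(\diag(\bU^\hh\bA\bU),\ \diag(\bU^\hh\bB\bU)\big),
\]
and define the \emph{matrix envelope}
\begin{equation}
\label{matrixG}
\cG_{\bbe}(\bA,\bB)=\inf_{\bU}\,G_{\bbe}\big(\Delta_{\bU}(\bA,\bB)\big).
\end{equation}
A \emph{contact pair} is a pair of the form
\[
\big(\bU\Diag(\br\bbe(\br))\bU^\hh,\ \bU\Diag(\bbe(\br))\bU^\hh\big).
\]

\begin{theorem}[Matrix Envelope Transform]
\label{thm:matrix}
Let $\bbe$ be admissible.
\begin{enumerate}
\item[(a)] We have
\begin{equation}
\label{matrixtransform}
\Phi(\bA,\bB)=\max_{\bY\text{ invertible}}\cG_{\bbe}(\bY^\hh\bA\bY,\bY^\hh\bB\bY).
\end{equation}
The maximum is attained at $\bY=\bV\Diag(\bbe(\br))^{1/2}$, where $\bV^\hh\bB\bV=\bI$ and $\bV^\hh\bA\bV=\Diag(\br)$. For fixed $\bY$, the function being maximized is concave in $\bx$.
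\item[(b)] The function $\cG_{\bbe}$ is the greatest concave minorant of $\Phi$ that touches at every contact pair. In particular, it is undominated.
\item[(c)] In the setting of Theorem~\ref{thm:compare}, let
\[
\bQ_n=\begin{cases}\bZ_n+\bZ_n^\hh-\bB_n,&n\le N_0,\\(\bZ_n+\bZ_n^\hh-\bA_n)^{-1},&n>N_0,\end{cases}
\]
where $\bZ_n\bZ_n^\hh$ equals $\bA_n$ in the first case and $\bB_n$ in the second. If $\eig(\bQ)\in\cR$, then $F(\eig(\bQ))\le\cG_{\bbe}(\bA,\bB)$.
\item[(d)] Proposition~\ref{prop:conv} holds for the alternating optimization between $\bx$ and the matrix $\bY$ of part (a).
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
The proof is given in the Appendix.
\end{IEEEproof}

Apply part (c) to $(\bY^\hh\bA\bY,\bY^\hh\bB\bY)$, with $\bZ_n=\bY_n^\hh\sqrt{\bA_n}$ or $\bZ_n=\bY_n^\hh\sqrt{\bB_n}$. Then $F(\eig(\bQ))$ is the matrix surrogate of \cite[Theorem~2]{czs}. The updates used there, $\bY_n=\bB_n^{-1}\sqrt{\bA_n}$ and $\bY_n=\bA_n^{-1}\sqrt{\bB_n}$, produce contact pairs, so they are optimal in \eqref{matrixtransform} as well. The matrix envelope therefore dominates that surrogate for every choice of square roots.

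\begin{remark}
The concave-convex condition does not make the surrogate of \cite{czs} concave. Take $f=\tr$, principal square roots, and a current point with $\sqrt{\bA}=\Diag(1,9)$ and $\bB^{-1}=\left[\begin{smallmatrix}5&4\\4&5\end{smallmatrix}\right]$. Then $\bY+\bY^\hh=\left[\begin{smallmatrix}10&40\\40&90\end{smallmatrix}\right]$ has a unit eigenvector $\bu$ with a negative eigenvalue $\mu$. Along $\bA=\bI+t\bu\bu^\hh$ with $\bB$ fixed, the surrogate equals $\mu\sqrt{1+t}$ plus a constant, which is strictly convex in $t$.
\end{remark}

\begin{remark}
For one block with $F(\br)=\sum_if(r_i)$ and $f$ differentiable, the search over $\bU$ can be avoided, possibly at the cost of maximality. Consider
\[
\sup\big\{\tr\bT:\ \bT\preceq f(s)\bI+\lambda(s)(\bA-s\bB)\text{ for all }s\big\}.
\]
These constraints are jointly convex in $(\bx,\bT)$ and have a single scalar index. Taking the trace in the basis $\bU$ shows that the value is at most $\cG_{\bbe}$. At a contact pair, $\bT=\bU\Diag(f(r_i))\bU^\hh$ is feasible by admissibility, so the value equals $\Phi$. In the setting of part (c), $\bT=f(\bQ)$ is feasible by Jensen's inequality, \eqref{quadform}, and \eqref{key}. So this surrogate also dominates the one in \cite{czs}.
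\end{remark}

\section{Applications}
\label{sec:app}

\subsection{Sum-of-Ratios Minimization}

The age-of-information problem in \cite{czs} minimizes a sum of ratios, so each term has $f(r)=-r$. With the quadratic profile, $\ell_s=bs^3-as^2-s$. Minimizing over $s$ gives
\begin{equation}
\label{closed}
-G_\beta(a,b)=\frac{s(2+as)}{3},\qquad s=\frac{a+\sqrt{a^2+3b}}{3b}.
\end{equation}
This upper bound on $a/b$ is finite everywhere, whereas the bound $1/(2\sqrt b-a)$ of \cite{czs} is infinite once $a\ge2\sqrt b$. Here $\theta=1/2$, so Proposition~\ref{prop:rate} gives
\[
\rho_G=\rho_Q/(2-\rho_Q).
\]
As $\rho_Q\to1$, the number of iterations per digit of accuracy is halved. The scalar case of Proposition~\ref{prop:sdp} below gives
\[
-G_\beta=\min_{t,v,w\ge0}\big\{t:\ a+w\le2\sqrt{bv},\ 1+v\le2\sqrt{wt}\big\}.
\]
Thus each ratio needs two second-order cones, the same number as the bound it replaces.

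Two other profiles are useful. The AM-GM bound $(a^2+b^{-2})/2$ of \cite{zhao} touches along $\beta=r^{-1/2}$, and its leading error is $2r\xi^2$. By Theorem~\ref{thm:main}(b) and Lemma~\ref{lem:gap}, the envelope with this profile dominates it and has leading error $r\xi^2/2$. The profile $\beta=1/(1+r)$ on $\cR=[0,\infty)$ gives
\[
-G_\beta=a+\frac{\max\{1+a-b,0\}^2}{4b}.
\]
Its update $y=1/(A+B)$ needs no regularization when the numerator vanishes.

\subsection{Trace Minimization}

Consider minimizing $\tr(\bB^{-1}\bA)$ with the quadratic profile. Writing $\bS=\bU\Diag(\bs)\bU^\hh$ in \eqref{matrixG} gives
\[
\cG_{\bbe}=\inf_{\bS\succ\bm0}h(\bS),\qquad h(\bS)=\tr(\bS^3\bB-\bS^2\bA-\bS).
\]

\begin{proposition}
\label{prop:sdp}
The value $-\cG_{\bbe}(\bA,\bB)$ is the minimum of $\tr\bT$ over $\bT,\bV,\bW,\bZ_1,\bZ_2$ subject to
\begin{gather*}
\begin{bmatrix}\bB&\bZ_1\\\bZ_1^\hh&\bV\end{bmatrix}\succeq\bm0,\qquad\begin{bmatrix}\bW&\bZ_2\\\bZ_2^\hh&\bT\end{bmatrix}\succeq\bm0,\\
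\bZ_1+\bZ_1^\hh\succeq\bA+\bW,\qquad\bZ_2+\bZ_2^\hh\succeq\bI+\bV.
\end{gather*}
\end{proposition}
\begin{IEEEproof}
For $s>0$, the constraints imply $s^2\bB-s(\bA+\bW)+\bV\succeq\bm0$ and $s^2\bW-s(\bI+\bV)+\bT\succeq\bm0$. Adding $s$ times the first to the second gives $s^3\bB-s^2\bA-s\bI+\bT\succeq\bm0$. Evaluating this on the eigenvectors of $\bS$ shows that $\tr\bT\ge-h(\bS)$ for every $\bS\succ\bm0$.

Conversely, $h$ is coercive on $\bS\succeq\bm0$, and raising a zero eigenvalue of $\bS$ slightly lowers $h$. So $h$ has a minimizer $\bS\succ\bm0$, which satisfies
\begin{equation}
\label{stationary}
\bS^2\bB+\bS\bB\bS+\bB\bS^2-\bS\bA-\bA\bS=\bI.
\end{equation}
Put $\bZ_1=\bB\bS$, $\bV=\bS\bB\bS$, $\bW=\bB\bS+\bS\bB-\bA$, $\bZ_2=\bW\bS$, and $\bT=\bS\bW\bS$. Then \eqref{stationary} reads $\bW\bS+\bS\bW=\bI+\bV$. Testing this on the eigenvectors of $\bW$ gives $\bW\succ\bm0$, and all constraints follow. Finally, multiplying \eqref{stationary} by $\bS$ and taking the trace gives $-h(\bS)=\tr(2\bS^3\bB-\bS^2\bA)=\tr\bT$.
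\end{IEEEproof}

\subsection{Secure Transmission}

A secrecy rate has the form $\log(1+r_1)-\log(1+r_2)$. The second term is convex in $r_2$, and \cite{czs} rewrites it as $\log(1-\tilde r)$ with $\tilde r=r_2/(1+r_2)$. For that formulation, \eqref{theta} gives
\[
\theta_1=\frac{2+2r_1}{2+3r_1},\qquad\theta_2=\frac{2}{4+r_2}.
\]
The gain on the eavesdropper's term thus grows without bound with its SINR. The rewriting can also be skipped. For $f=-\log(1+r)$ we have $\delta(r,s)\le\frac12\log\frac{1+s}{1+r}$, so the quadratic profile satisfies \eqref{criterion} directly.

For $f=\log(1+r)$, the profile $\beta=r/(1+r)$ on $(0,\infty)$ is admissible by Theorem~\ref{thm:exist}(b). It gives
\[
G_\beta=\omega(a)-b,\qquad\omega(a)=\inf_{s>0}\{\log(1+s)+a/s\}.
\]
This is the interference-conjugate transform of Khan \cite{khan}. Since $\omega$ is concave, its matrix envelope is $\tr\omega(\bA)-\tr\bB$, the Legendre form in \cite{shenlegendre}. Theorems~\ref{thm:main} and \ref{thm:matrix} strengthen the optimality of these two surrogates: no jointly concave minorant improves on them, whether or not it is affine in the denominator.

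\section{Conclusion}
\label{sec:conclusion}

The concave transforms for mixed max-and-min FP that cannot be tightened are the envelopes of Dinkelbach functions along admissible profiles. This description removes the concavity and separability assumptions of the unified quadratic transform, identifies its unique best improvement, and yields a matrix transform with convex subproblems. The results are analytical, and they concern the model of Remark~\ref{rem:scope}. The iteration guarantees stationary limit points, not global optima. We give no complexity bound for evaluating the envelope of a general nonseparable $F$, or a general matrix envelope.

\appendix[Proof of Theorem \ref{thm:matrix}]

We use Birkhoff's theorem that a doubly stochastic matrix is a convex combination of permutation matrices. We also use Schur's theorem that the diagonal of a Hermitian matrix is a convex combination of the permutations of its eigenvalue vector \cite{horn}. Rayleigh quotients lie between the extreme eigenvalues, so $\Delta_{\bU}(\bA,\bB)\in\cD$.

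\emph{Part (a).} The function $\cG_{\bbe}$ is the infimum of the affine functions $\ell_{\bs}\circ\Delta_{\bU}$. As in Theorem~\ref{thm:main}, each of these is concave in $\bx$ after the congruence by $\bY$.

Next we show that $\cG_{\bbe}\le\Phi$. In a block with $\sigma_n=1$, let $\bm v_1,\ldots,\bm v_d$ be $\bB_n$-orthonormal eigenvectors of $\bB_n^{-1}\bA_n$, with eigenvalues $r_1\le\cdots\le r_d$. Apply the Gram--Schmidt process in the standard inner product to obtain $\bu_1,\ldots,\bu_d$. Since $\bu_i$ lies in the span of $\bm v_1,\ldots,\bm v_i$,
\[
\bu_i^\hh\bA_n\bu_i\,/\,\bu_i^\hh\bB_n\bu_i\le r_i.
\]
In a block with $\sigma_n=-1$, use decreasing order, which reverses this inequality. For the resulting $\bU$, monotonicity of $F$ gives
\[
\cG_{\bbe}(\bA,\bB)\le\phi\big(\Delta_{\bU}(\bA,\bB)\big)\le\Phi(\bA,\bB).
\]

Now consider a contact pair $(\bA_0,\bB_0)$ with eigenvalue vector $\br$. By unitary invariance we may take it to be diagonal. The matrix with entries $|U_{ji}|^2$ is doubly stochastic, so it equals $\sum_k\pi_k\Pi_k$ with positive weights summing to one and permutations $\Pi_k$. Hence $\Delta_{\bU}(\bA_0,\bB_0)=\sum_k\pi_k\bz_{\Pi_k\br}$, and admissibility gives
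\begin{equation}
\label{birkhoff}
\ell_{\bs}\big(\Delta_{\bU}(\bA_0,\bB_0)\big)=\sum_k\pi_k\ell_{\bs}(\bz_{\Pi_k\br})\ge F(\br).
\end{equation}
So $\cG_{\bbe}$ touches at every contact pair. Finally, $\Phi$ is invariant under congruence, and the stated $\bY$ maps $(\bA,\bB)$ to a contact pair. This proves \eqref{matrixtransform}.

\emph{Part (b).} Let $g$ be a concave minorant that touches at every contact pair. We must show that $g\le\ell_{\bs}\circ\Delta_{\bU}$. After conjugating by $\bU$, we may assume $\bU=\bI$. Let $\bS=\Diag(\bs)$, $\bB_0=\Diag(\bbe(\bs))$, and $\bA_0=\bS\bB_0$. Fix $(\bA,\bB)$ in the domain and put
\[
(\bA_t,\bB_t)=(1-t)(\bA_0,\bB_0)+t(\bA,\bB).
\]
Write $\tilde\bA=\bB_0^{-1/2}\bA\bB_0^{-1/2}$, and define $\tilde\bB$ likewise. The eigenvalues of $\bB_t^{-1}\bA_t$ are those of a Hermitian matrix $\bS+t\bC+O(t^2)$, where
\[
\bC=\tilde\bA-\tfrac12(\tilde\bB\bS+\bS\tilde\bB),\qquad C_{ii}=\frac{A_{ii}-s_iB_{ii}}{\beta_i(\bs)}.
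\]
Group together the indices that lie in the same block and have equal $s_i$. By first-order perturbation theory \cite[Ch.~II]{kato}, the eigenvalues can be listed as $\bs+t\bm\mu+o(t)$. On each group, $\bm\mu$ lists the eigenvalues of the corresponding principal submatrix of $\bC$, in any order we choose. By Schur's theorem, some choice of orders satisfies $\bp(\bs)^\top\bm\mu\le\bp(\bs)^\top\diag(\bC)$. Then \eqref{super} gives
\begin{equation}
\label{expand}
\Phi(\bA_t,\bB_t)\le(1-t)F(\bs)+t\,\ell_{\bs}\big(\Delta_{\bI}(\bA,\bB)\big)+o(t).
\end{equation}
The left side is at least $(1-t)F(\bs)+tg(\bA,\bB)$. Letting $t\downarrow0$ proves the claim.

\emph{Part (c).} For a unit vector $\bu$ in block $n$, put $a=\bu^\hh\bA_n\bu$ and $b=\bu^\hh\bB_n\bu$. We have $\Re\{\bu^\hh\bZ_n\bu\}\le\|\bZ_n^\hh\bu\|$, and $\bu^\hh\bQ_n\bu\ge1/(\bu^\hh\bQ_n^{-1}\bu)$ because $\bQ_n\succ\bm0$. Therefore
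\begin{equation}
\label{quadform}
\begin{aligned}
\bu^\hh\bQ_n\bu&\le2\sqrt a-b&&(n\le N_0),\\
\bu^\hh\bQ_n\bu&\ge1/(2\sqrt b-a)>0&&(n>N_0).
\end{aligned}
\end{equation}
So the entries of $\diag(\bU^\hh\bQ\bU)$ satisfy \eqref{key} with $(\ba,\bb)=\Delta_{\bU}(\bA,\bB)$. Since $F$ is concave and symmetric, Schur's theorem gives
\[
F(\eig(\bQ))\le F\big(\diag(\bU^\hh\bQ\bU)\big)\le\ell_{\bs}\big(\Delta_{\bU}(\bA,\bB)\big).
\]
Take the infimum over $\bs$ and $\bU$.

\emph{Part (d).} For $F\in C^1$, symmetry makes $\nabla F(\bs)$ constant on each group, so \eqref{expand} holds with equality. The same perturbation argument, together with the Lipschitz continuity of eigenvalues, shows that $F\circ\eig$ and $\Phi$ are differentiable (cf.~\cite{lewis}).

We claim that $\cG_{\bbe}$ is differentiable at each contact pair, with the same gradient as $\Phi$. In case (i), apply part (c) with principal square roots $\bZ_n$. Then $\cG_{\bbe}$ lies between two differentiable functions that agree at the pair. In case (ii), suppose that $(\bU,\bs)$ attains the infimum at a diagonal contact pair. Strict admissibility in \eqref{birkhoff} forces $\Pi_k\br=\bs$ for every $k$. Thus $U_{ji}\ne0$ only if $r_j=s_i$, so conjugation by $\bU$ maps the pair to the diagonal contact pair of $\bs$. By equality in \eqref{expand}, $\ell_{\bs}\circ\Delta_{\bU}$ is the tangent plane of $\Phi$. All minimizers therefore give the same affine function, and Danskin's theorem proves the claim.

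The matrices $\bY^t$ and their inverses are bounded, because $\cX$ is compact and $\bbe$ is continuous. Along a subsequence with $(\bx^t,\bY^t)\to(\bar\bx,\bar\bY)$, the limit $\bar\bY$ maps $(\bA(\bar\bx),\bB(\bar\bx))$ to a contact pair. The second paragraph of the proof of Proposition~\ref{prop:conv} now applies with $\bY^t$ in place of $\by^t$.

\end{document}
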